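\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Charge correlations at large lengthscales and absence of a Fermi step\\
in the 2D Jastrow-Luttinger wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Jastrow-Luttinger wavefunctions for the 2D $t-J$ model in the thermodynamic limit. For every filling and an explicit range of parameters, which contains the variationally optimal state, we prove that the charge structure factor averaged over $|{\bf q}|\le\delta$ is $O(\delta^2)$, that there is no charge-density wave, and that the momentum distribution has no step along any curve. These states therefore have neither the charge fluctuations of a hole Fermi sea nor the step of a Fermi liquid.
\end{abstract}
\maketitle

\section*{Introduction}

Whether correlated electrons in two dimensions (2D) can leave the Fermi-liquid state, as they do in 1D, is an old question \cite{Anderson}. For the $t-J$ model part of the evidence comes from the static charge structure factor $N_{\bf q}$. In high-temperature series it resembles that of spinless fermions, as if the holes filled a Fermi sea of their own \cite{Putikka,Chen}. Gros and Valent\'\i\ \cite{GV} reproduced this behaviour on 244 sites with a projected Fermi sea times a Jastrow factor. They read the agreement as spin-charge separation at short distances, and left the large lengthscales open. The state of lowest kinetic energy in their family has a logarithmic Jastrow factor. It is a Jastrow-Luttinger wavefunction, a form which originated in 1D \cite{HM} and was proposed as a 2D Luttinger liquid in Ref.~\cite{VG}.

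What is known about this state in 2D rests on simulations and approximations. The Gaussian approximation \cite{Gaskell} predicts $N_{\bf q}\propto q^2$. Monte Carlo data point to the loss of the Fermi step \cite{VG}, and Capello {\it et al.}\ \cite{Capello} found both effects numerically for logarithmic Jastrow factors at half filling. Rigorous methods have reached other cases. The cluster expansion of Ref.~\cite{LS} requires a dilute gas with a short-ranged correlator. The Lee-Yang theorem of Ref.~\cite{Petrica} concerns on-site projection, as does the field theory of Ref.~\cite{Sarma}. Fluctuation bounds for the classical 2D plasma \cite{Leble,Boursier} do not allow for a Slater determinant in the weight.

Here we treat the determinant, the complete Gutzwiller projection and the logarithmic Jastrow factor together, without any expansion. We derive an infrared bound on the charge fluctuations from the theory of Lorentzian polynomials \cite{BH}. It shows that the resemblance to spinless fermions must end at large lengthscales. We then combine this bound with a sum rule following from the Pauli principle, and prove that the momentum distribution has no Fermi step. To our knowledge this is the first proof that the 2D Jastrow-Luttinger state is not a Fermi liquid.

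\section*{Wavefunction}

We use square clusters, possibly tilted, with periods ${\bf L}_1=(l_1,l_2)$ and ${\bf L}_2=(-l_2,l_1)$. They have $L=\ell^2=l_1^2+l_2^2$ sites and periodic or antiperiodic boundary conditions. The wavevectors of the density are ${\bf q}=j_1{\bf g}_1+j_2{\bf g}_2$, with ${\bf g}_i=2\pi{\bf L}_i/L$ and integer $j_i$. They are taken in the first Brillouin zone, and distances between them are measured modulo $2\pi$. We write $\tilde h({\bf q})=\sum_x e^{-i{\bf q}\cdot x}h_x$.

The logarithm has to be made periodic. We use the chord distance
\begin{equation}
d({\bf r})=\frac{\ell}{\pi}\Big[\sin^2\frac{{\bf g}_1\cdot{\bf r}}{2}+\sin^2\frac{{\bf g}_2\cdot{\bf r}}{2}\Big]^{1/2}.
\end{equation}
It tends to $|{\bf r}|$ for $\ell\to\infty$, and $2|{\bf r}|/\pi\le d({\bf r})\le|{\bf r}|$ whenever $|{\bf g}_i\cdot{\bf r}|\le\pi$ for both $i$. The trial states of Ref.~\cite{GV} are
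\begin{equation}
|\Psi\rangle=\exp\Big[-\frac1{2T}\sum_{x<y}f_{xy}\,\hat n_x\hat n_y\Big]P_0|\psi_0\rangle,
\qquad
f_{xy}=\begin{cases}S,& x,y\ \text{nearest neighbours},\\
-(1-S)\ln d(x-y),&\text{otherwise},\end{cases}
\label{psi}
\end{equation}
with $T>0$ and $0\le S\le1$. Here $P_0$ removes double occupancies, and $|\psi_0\rangle$ is a Slater determinant of $N=N_\uparrow+N_\downarrow\le L$ plane waves. The set of occupied momenta is arbitrary.

The vector $|\Psi\rangle$ is never zero. Indeed, the spin-$\sigma$ orbitals restricted to a set $A$ of sites have rank $r_\sigma(A)\ge|A|N_\sigma/L$, the trace of the restricted projector. Thus $L-|A|+r_\uparrow(A)+r_\downarrow(A)\ge N$ for all $A$. By the matroid union theorem \cite{Oxley}, this is the condition for the two determinants to be nonzero on a pair of disjoint sets.

Let $\mu_0(U)$ be the probability in $|\psi_0\rangle$ that the $N$ sites of a set $U$ are singly occupied. In $|\Psi\rangle$ the charge configuration $U$ has weight
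\begin{equation}
\mu_0(U)\prod_{\{x,y\}\subset U}M_{xy},\qquad
M_{xy}=\begin{cases}0,&x=y,\\ w,&\text{nearest neighbours},\\ d(x-y)^\gamma,&\text{otherwise},\end{cases}
\label{weight}
\end{equation}
where $\gamma=(1-S)/T$ and $w=e^{-S/T}$. For a function $h$ on the cluster we set $F_h=\sum_xh_x(\hat n_x-N/L)$. The structure factor is $N_{\bf q}=\langle|F_h|^2\rangle/L$ with $h_x=e^{i{\bf q}\cdot x}$. It satisfies $N_{\bf 0}=0$, and translation invariance gives
\begin{equation}
\langle|F_h|^2\rangle=\frac1L\sum_{\bf q}N_{\bf q}\,|\tilde h({\bf q})|^2 .
\label{parseval}
\end{equation}

Throughout we assume
\begin{equation}
\gamma<2,\qquad 4(1-w)<\kappa\equiv\frac{2^{-\gamma/2}(1-\gamma/8)}{\Gamma(1-\gamma/2)} .
\label{range}
\end{equation}
Since $1-w\le S/T$ and $\kappa\ge1-\gamma$, it is enough that $T>1+3S$. The optimal state of Ref.~\cite{GV} has $1/(2T)\approx0.15$ and $S\approx0.6$. It lies well inside this range, with $\gamma=0.12$, $4(1-w)\approx0.66$ and $\kappa\ge0.88$. For the purely logarithmic correlator, $S=0$, all $1/(2T)<1$ are allowed. Below, $\ell$ is large, and $c$, $C$ denote positive constants which depend only on $S$ and $T$.

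\medskip
{\bf Lemma 1.} {\it The matrix $M$ has the positive eigenvalue $\tilde M({\bf 0})$, and $\tilde M({\bf q})<0$ for all ${\bf q}\ne0$. For $S<1$,}
\begin{equation}
|\tilde M({\bf q})|\ge c\,|{\bf q}|^{-2-\gamma}.
\label{Mq}
\end{equation}

{\it Proof.} For $S=1$ one has $-\tilde M({\bf q})=1+2(1-w)(\cos q_x+\cos q_y)>0$ at ${\bf q}\neq0$. For $S<1$ we use Schoenberg's representation \cite{Schoenberg}
\[
d^\gamma=A\int_0^\infty(1-e^{-sd^2})\,s^{-1-\gamma/2}\,ds,\qquad A=\frac{\gamma}{2\Gamma(1-\gamma/2)} .
\]
At ${\bf q}\ne0$ the Fourier transform of $-d^\gamma$ is then
\[
B({\bf q})=A\int_0^\infty G_s({\bf q})\,s^{-1-\gamma/2}\,ds,
\]
where $G_s$ is the Fourier transform of $e^{-sd^2}$. We bound $B$ from below in two ways.

First, $sd^2=\tau\sum_i(1-\cos{\bf g}_i\cdot{\bf r})$ with $\tau=s\ell^2/2\pi^2$. The Fourier coefficients $\rho_\tau(j)$ of $e^{-\tau(1-\cos\alpha)}$ are the transition probabilities of a continuous-time simple random walk. They are positive, and $\rho_\tau(j)\ge c/\sqrt\tau$ for $\tau\ge\max(1,j^2)$ by the local limit theorem. Hence $G_s({\bf q})\ge L\rho_\tau(j_1)\rho_\tau(j_2)>0$. For $s\ge|{\bf q}|^2$ we have $\tau\ge2(j_1^2+j_2^2)$, and so $G_s({\bf q})\ge c/s$. Integration gives $B({\bf q})\ge c|{\bf q}|^{-2-\gamma}$.

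Second, keeping only $s\ge2$,
\[
B({\bf q})\ge A\int_2^\infty\Big(1-\sum_{{\bf r}\ne0}e^{-sd({\bf r})^2}\Big)s^{-1-\gamma/2}\,ds .
\]
By dominated convergence the right side tends, for $\ell\to\infty$, to the same expression with $d=|{\bf r}|$ and ${\bf r}\in\mathbb Z^2$. There the sum is at most $5e^{-s}$, and $5\int_2^\infty e^{-s}ds/s<1/4$. The limit therefore exceeds $\kappa$, and $B({\bf q})\ge\kappa$ for large $\ell$.

Finally, let $d_1\to1$ be the chord distance between nearest neighbours. Then $-\tilde M({\bf q})\ge B({\bf q})-4|d_1^\gamma-w|$. By Eq.~(\ref{range}) this is at least $cB({\bf q})$. \hfill$\square$

\section*{Results}

We begin with the charge structure factor.

\medskip
{\bf Theorem 1.} {\it Let $S<1$. For every ${\bf q}_0$ in the Brillouin zone and $1/\ell\le\delta\le1$,
\begin{equation}
\frac1L\sum_{|{\bf q}-{\bf q}_0|\le\delta}N_{\bf q}\ \le\ C\,\delta^{2-\gamma}\,(|{\bf q}_0|+\delta)^{2+\gamma}.
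\label{main}
\end{equation}
In particular, for every $\delta>0$,}
\begin{equation}
\frac1L\sum_{|{\bf q}|\le\delta}N_{\bf q}\ \le\ C\delta^4 .
\label{small}
\end{equation}

Spinless fermions at any density between 0 and 1 have $N_{\bf q}$ of order $|{\bf q}|$. The left side of Eq.~(\ref{small}) would then be of order $\delta^3$. A hole Fermi sea is thus excluded at large lengthscales, however well it fits at short ones. Since $\gamma<2$, Eq.~(\ref{main}) also excludes a Bragg peak at any wavevector, including $(\pi,\pi)$ at quarter filling.

The proof rests on the following inequality, in which the determinant no longer appears.

\medskip
{\bf Lemma 2.} {\it Let $u$ be a probability distribution on the cluster which is not concentrated on one site, and let $z=Mu$. If $\sum_xu_xz_xh_x=0$, then}
\begin{equation}
\langle|F_h|^2\rangle\ \le\ \frac{1}{u\cdot z}\ \frac1L\sum_{{\bf q}\ne0}\frac{|\widetilde{zh}({\bf q})|^2}{|\tilde M({\bf q})|}.
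\label{IR}
\end{equation}

We first recall the tools. A polynomial is {\it stable} if it does not vanish when all its variables have positive imaginary part. It is {\it multiaffine} if no variable occurs to a power higher than one. A homogeneous polynomial with nonnegative coefficients is {\it Lorentzian} \cite{BH} if two conditions hold: its exponent vectors form an M-convex set, and each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue. The only M-convex sets we need consist of all nonnegative integer vectors with a given sum and given upper bounds on some components. We use three known facts.
\begin{itemize}
\item[(i)] The multiaffine part of a stable polynomial is stable or zero \cite{COSW}.
\item[(ii)] A homogeneous stable polynomial with nonnegative coefficients is Lorentzian \cite{BH}.
\item[(iii)] Let ${\cal P}$ be homogeneous and multiaffine, and let its dual $(\prod_xy_x)\,{\cal P}(1/y)$ be Lorentzian. Then the differential operator ${\cal P}(\partial)$ maps Lorentzian polynomials to Lorentzian polynomials. This is Theorem 1.2 of Ref.~\cite{RSW}, which builds on Theorem 3.2 of Ref.~\cite{BH}.
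\end{itemize}
That a pair weight with one positive eigenvalue generates a Lorentzian polynomial was shown by Lee, Oh and Seo \cite{LOS}. Zhang \cite{Zhang} has used the Lorentzian property for the 1D log-gas. The new step below is to add two test charges to the Jastrow factor, and to let the projected determinant act on the result as a differential operator.

{\it Proof of Lemma 2.} Both sides of Eq.~(\ref{IR}) are additive in the real and imaginary parts of $h$, so we take $h$ real. Note that $z_x>0$ for all $x$. Define
\[
{\cal P}(y)=\sum_U\mu_0(U)\prod_{x\in U}\frac{y_x}{z_x^2}.
\]
Let $\phi_\sigma(x)$ be the column vector formed by the occupied spin-$\sigma$ orbitals at $x$. By the Cauchy-Binet formula, ${\cal P}$ is the multiaffine part of
\[
\prod_\sigma\det\Big[\sum_x\frac{y_x}{z_x^2}\,\phi_\sigma(x)\phi_\sigma(x)^\dagger\Big].
\]
Taking the multiaffine part is exactly the Gutzwiller projection. If all ${\rm Im}\,y_x>0$, both matrices have positive definite imaginary part and are invertible. Hence ${\cal P}$ is stable by (i). As its coefficients are real, it has no zeros with all ${\rm Im}\,y_x<0$ either, so its dual is stable too. By (ii) and (iii), ${\cal P}(\partial)$ preserves Lorentzian polynomials.

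Now put $v=M^{-1}(zh)$ and $u'=u+\epsilon v$ with $\epsilon$ small, so that $(Mu')_x=z_x(1+\epsilon h_x)$. Consider the vectors $u$, $u'$ and the unit vectors of the sites, and let ${\cal G}$ be their Gram matrix with respect to $M$. By Lemma 1, ${\cal G}$ has at most one positive eigenvalue. Its entries are positive, except that ${\cal G}_{xx}=0$ for the sites. With indices running over the sites, $u$ and $u'$, set
\[
{\cal W}(y)=\frac1{(N+2)!}\sum_{a_1,\dots,a_{N+2}}\ \prod_{i<j}{\cal G}_{a_ia_j}\ \prod_iy_{a_i}.
\]
The monomials of ${\cal W}$ are all those of degree $N+2$ in which no site variable is repeated, an M-convex set. The Hessian of $\partial_{a_1}\cdots\partial_{a_N}{\cal W}$ is a nonnegative multiple of the matrix $\theta_b\,{\cal G}_{bc}\,\theta_c$, where $\theta_b=\prod_i{\cal G}_{a_ib}$. It has at most one positive eigenvalue. Thus ${\cal W}$ is Lorentzian, and so is the quadratic form ${\cal P}(\partial){\cal W}$.

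For $b,c\in\{u,u'\}$ the Hessian of this quadratic form has the entries
\[
{\cal G}_{bc}\sum_U\mu_0(U)\prod_{\{x,y\}\subset U}M_{xy}\ \prod_{x\in U}\frac{{\cal G}_{xb}\,{\cal G}_{xc}}{z_x^2}.
\]
Up to the norm of $|\Psi\rangle$, they are ${\cal G}_{uu}$, ${\cal G}_{uu'}\langle Y\rangle$ and ${\cal G}_{u'u'}\langle Y^2\rangle$, where $Y=\prod_{x\in U}(1+\epsilon h_x)$. This $2\times2$ block has a positive diagonal and at most one positive eigenvalue, so its determinant is not positive. By assumption $u\cdot Mv=\sum_xu_xz_xh_x=0$, and therefore
\[
\frac{\langle Y^2\rangle}{\langle Y\rangle^2}\le\frac{{\cal G}_{uu'}^2}{{\cal G}_{uu}\,{\cal G}_{u'u'}}
=\Big(1+\epsilon^2\,\frac{v\cdot Mv}{u\cdot z}\Big)^{-1}.
\]
The left side is $1+\epsilon^2\langle F_h^2\rangle+O(\epsilon^3)$. We conclude that
\[
\langle F_h^2\rangle\le-\frac{(zh)\cdot M^{-1}(zh)}{u\cdot z}.
\]
In Fourier space the term ${\bf q}=0$ on the right is not positive, and dropping it gives Eq.~(\ref{IR}). \hfill$\square$

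\medskip
For uniform $u$ and a plane wave $h$, Lemma 2 yields
\begin{equation}
N_{\bf q}\le\frac{\tilde M({\bf 0})}{L\,|\tilde M({\bf q})|},\qquad{\bf q}\ne0 .
\label{point}
\end{equation}
For the nearest-neighbour correlator, $S=1$, this implies
\[
N_{\bf q}\le\big[1+2(1-w)(\cos q_x+\cos q_y)\big]^{-1}.
\]
The peak at $(\pi,\pi)$ found in Ref.~\cite{GV} therefore stays finite for $1/(2T)<\frac12\ln\frac43\approx0.144$, which is just below the optimum within that subfamily. For $S<1$, Eq.~(\ref{point}) gives $N_{\bf q}\le C\ell^\gamma|{\bf q}|^{2+\gamma}$. The factor $\ell^\gamma$ is removed by placing the test charges near the region in which the charge is measured.

{\it Proof of Theorem 1.} Put $R=1/\delta$. If $R\ge\ell/20$, the sum in Eq.~(\ref{main}) has a bounded number of terms, and the last estimate suffices.

Let $R<\ell/20$. We need an elementary bound. If $H$ is smooth with compact support and $h_x=e^{i{\bf q}_0\cdot x}H(x/R)$, then summation by parts gives
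\begin{equation}
|\tilde h({\bf q})|\le C_HR^2\,(1+R|{\bf q}-{\bf q}_0|)^{-4}.
\label{decay}
\end{equation}
Here $C_H$ depends on the support of $H$ and on its derivatives up to fourth order.

Fix $H\ge0$ supported in the unit disc, with $H(0)>0$. Let $u$ have weight $1/2$ at each of the sites $\pm{\bf a}$, where ${\bf a}=(\lceil3R\rceil,0)$. Since $h$ vanishes there, Lemma 2 applies, and $u\cdot z=\frac12d(2{\bf a})^\gamma\ge cR^\gamma$. On the support of $h$ we have $2R\le|x\pm{\bf a}|\le5R$, and
\[
z_x=\tfrac12\big[d(x-{\bf a})^\gamma+d(x+{\bf a})^\gamma\big].
\]
This is $R^\gamma$ times a function of $x/R$ whose derivatives are bounded uniformly in $R$ and $\ell$. Hence $\widetilde{zh}$ obeys Eq.~(\ref{decay}) with an extra factor $R^\gamma$.

We insert this and Eq.~(\ref{Mq}) into Eq.~(\ref{IR}). Using $|{\bf q}|\le(|{\bf q}_0|+\delta)(1+R|{\bf q}-{\bf q}_0|)$ and $L^{-1}\sum_{\bf q}(1+R|{\bf q}-{\bf q}_0|)^{-4}\le CR^{-2}$, we obtain
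\[
\langle|F_h|^2\rangle\le C\,R^{2+\gamma}(|{\bf q}_0|+\delta)^{2+\gamma}.
\]
On the other hand, ${\rm Re}\,\tilde h({\bf q})\ge\cos(1)\sum_xH(x/R)\ge cR^2$ for $|{\bf q}-{\bf q}_0|\le\delta$. Equation~(\ref{parseval}) now gives Eq.~(\ref{main}).

Equation~(\ref{small}) is the case ${\bf q}_0=0$. For $\delta<1/\ell$ its left side vanishes, and for $\delta>1$ that side is at most $\langle(\hat n_x-N/L)^2\rangle\le1/4$. \hfill$\square$

\medskip
We turn to the momentum distribution. Take any sequence of clusters along which all local expectation values converge; such sequences exist by compactness. The limit is translation invariant, and for each spin $\sigma$ it defines a momentum distribution $0\le n({\bf k})\le1$.

We say that $n({\bf k})$ has a {\it step} of height $n_--n_+>0$ at ${\bf k}^*$, with unit normal ${\bf e}$, if the mean of $|n({\bf k})-n_\pm|$ over the half disc
\[
|{\bf k}-{\bf k}^*|<\epsilon,\qquad\pm\,{\bf e}\cdot({\bf k}-{\bf k}^*)>0
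\]
tends to zero with $\epsilon$, for both signs. In a Fermi liquid every regular point of the Fermi line is a step, whose height is the quasiparticle weight.

\medskip
{\bf Theorem 2.} {\it Let $S<1$ and $0<Z\le1$. In every thermodynamic limit of $|\Psi\rangle$, at most $\exp(C/Z^2)$ points of the Brillouin zone carry a step of height $Z$ or more. The steps thus form at most a countable set, and $n({\bf k})$ does not jump along any curve.}

\medskip
The idea resembles the use of the uncertainty relation to exclude Bose condensation \cite{PS}. A step gives a finite expectation value to the commutator of the density with a particle-hole operator. If the density is too quiet, these operators must fluctuate strongly on every lengthscale. The Pauli principle limits the sum of their fluctuations.

\medskip
{\bf Lemma 3.} {\it Let $b_{ap}$, with $a=1,\dots,m$ and $p=0,\dots,\nu$, be canonical fermion operators, and let $E_{pp'}=\sum_ab^\dagger_{ap}b_{ap'}$. In any state, the numbers
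\[
\lambda_p=\big(\langle E_{0p}E_{p0}\rangle^{1/2}+\langle E_{p0}E_{0p}\rangle^{1/2}\big)/m
\]
satisfy $\sum_{p=1}^\nu\lambda_p^2\le(1+\nu/m)^2$.}

{\it Proof.} We use a standard highest-weight argument. On the Fock space of these modes, tensored with $\mathbb C^{\nu+1}$, let ${\cal E}=\sum_{pp'}E_{pp'}\otimes|p\rangle\langle p'|$. This operator is nonnegative, since it equals $\sum_a\beta_a\beta_a^\dagger$ with $\beta_a=\sum_pb^\dagger_{ap}\otimes|p\rangle$.

The operators $K_{rs}=E_{rs}-|s\rangle\langle r|$ form a representation of $gl(\nu+1)$ and commute with ${\cal E}$. Each eigenspace of ${\cal E}$ therefore contains a vector $\sum_p\varphi_p\otimes|p\rangle$ which is annihilated by all $K_{rs}$ with $r<s$. In particular $E_{rs}\varphi_s=\varphi_r$ for $r<s$. Let $r$ be the first index with $\varphi_r\ne0$, and let $\omega$ be the eigenvalue. Component $r$ of the eigenvalue equation reads
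\[
\omega\,\varphi_r=(E_{rr}+\nu-r)\,\varphi_r .
\]
Since $E_{rr}\le m$, we have $0\le{\cal E}\le m+\nu$, and so ${\cal E}^2\le(m+\nu){\cal E}$. The $(0,0)$ entry of this inequality is
\[
\sum_{p=1}^\nu E_{0p}E_{p0}\le E_{00}(m+\nu-E_{00})\le\tfrac14(m+\nu)^2 .
\]
Exchanging particles and holes gives the same bound on $\sum_{p=1}^\nu E_{p0}E_{0p}$. The claim follows from $(x+y)^2\le2x^2+2y^2$. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} Fix a positive integer $I$ and define the shells
\[
Q_i=\{{\bf p}\in\mathbb Z^2:\ 2^i\le\max(|p_x|,|p_y|)<2^{i+1}\},\qquad i=0,\dots,I-1 .
\]
Each has at least $8\cdot4^i$ points, and together they have $\nu<m\equiv4^{I+1}$ points. Suppose that $12m$ points carry steps of height at least $Z$. Then $m$ of them, ${\bf k}^*_1,\dots,{\bf k}^*_m$, have normals within the angle $\pi/12$ of a common direction ${\bf e}_0$. We show that this forces $I\le C/Z^2$, which proves the theorem.

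For a large integer $R$, let ${\bf k}_a$ be a point of the grid $(2\pi/R)\mathbb Z^2$ nearest to ${\bf k}_a^*$. For ${\bf p}=0$ and for ${\bf p}$ in the shells, define
\[
b_{a{\bf p}}=\frac1R\sum_{0\le x_1,x_2<R}e^{-i({\bf k}_a+2\pi{\bf p}/R)\cdot x}\,\hat c_{x\sigma},
\]
where $\hat c_{x\sigma}$ is the unprojected electron operator. For large $R$ these momenta are all distinct, so Lemma 3 applies.

Fix a smooth function $H$ of compact support which equals 1 on the unit square. Let $F_{\bf p}=F_{h_{\bf p}}$ with $h_{\bf p}(x)=e^{2\pi i{\bf p}\cdot x/R}H(x/R)$. This operator shifts the momenta inside the box by $2\pi{\bf p}/R$, so that
\[
[F_{\bf p},E_{0{\bf p}}]=E_{{\bf pp}}-E_{00}.
\]
With $D_{\bf p}=\langle E_{{\bf pp}}-E_{00}\rangle/m$, the Cauchy-Schwarz inequality gives
\begin{equation}
|D_{\bf p}|\le\lambda_{\bf p}\,\langle|F_{\bf p}|^2\rangle^{1/2}.
\label{uncertainty}
\end{equation}

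We first bound $D_{\bf p}$ from above. By Eq.~(\ref{decay}),
\[
\sum_{{\bf p}\in Q_i}|\tilde h_{\bf p}({\bf q})|^2\le CR^4(1+2^{-i}R|{\bf q}|)^{-8}.
\]
We insert this into Eq.~(\ref{parseval}) and apply Eq.~(\ref{small}) to the discs of radii $2^{i+j}/R$, $j\ge0$. The result,
\[
\sum_{{\bf p}\in Q_i}\langle|F_{\bf p}|^2\rangle\le CR^4\sum_{j\ge0}2^{-8j}\,(2^{i+j}/R)^4\le C\,16^i,
\]
is uniform in $\ell$ and so holds in the limit. Equation~(\ref{uncertainty}), the Cauchy-Schwarz inequality within each shell, and Lemma 3 now give
\begin{equation}
\sum_{i=0}^{I-1}\Big(4^{-i}\sum_{{\bf p}\in Q_i}|D_{\bf p}|\Big)^2\le C\sum_{\bf p}\lambda_{\bf p}^2\le4C .
\label{sumrule}
\end{equation}
The constant is independent of $I$ and $R$.

Next we bound $D_{\bf p}$ from below. The occupation $\langle b^\dagger_{a{\bf p}}b_{a{\bf p}}\rangle$ is the average of $n({\bf k})$ against the 2D Fej\'er kernel centred at ${\bf k}_a+2\pi{\bf p}/R$. This kernel is a probability density bounded by $R^2$, and its mass beyond the distance $\xi/R$ is at most $C/\xi$.

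Let $|{\bf p}|\ge3$, and let ${\bf p}$ lie within the angle $\pi/4$ of ${\bf e}_0$. Then ${\bf p}$ is within $\pi/3$ of every normal. The discs of radius $\pi|{\bf p}|/2R$ around ${\bf k}_a\pm2\pi{\bf p}/R$ therefore lie on the two opposite sides of the step at ${\bf k}_a^*$. By the definition of a step,
\[
\liminf_{R\to\infty}\,(D_{-{\bf p}}-D_{\bf p})\ge Z-C/|{\bf p}| .
\]
By fourfold symmetry, at least a quarter of each shell lies in this cone. Hence, for $R\to\infty$, every shell with $2^i\ge C/Z$ contributes at least $Z^2$ to the left side of Eq.~(\ref{sumrule}). It follows that $I\le C/Z^2+\log_2(C/Z)+1$, which is the required bound. \hfill$\square$

\medskip
It is instructive to compare Theorem 1 with the Gaussian approximation \cite{Gaskell,Capello}, which is heuristic and was not used above. It reads
\[
1/N_{\bf q}\approx1/N^{(0)}_{\bf q}+2\pi\gamma/q^2,
\]
where $N^{(0)}_{\bf q}$ belongs to the Fermi sea. It thus predicts the same power $q^2$ as Eq.~(\ref{small}), setting in at $|{\bf q}|\sim\gamma$. For the optimal state this corresponds to wavelengths of about fifty lattice constants. The cluster of Ref.~\cite{GV} has $\ell\approx16$, which would explain why this regime was not seen there.

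Our results concern the wavefunctions of Eq.~(\ref{psi}) in the range (\ref{range}), and not the exact ground state of the $t-J$ model. We have not proved a matching lower bound on $N_{\bf q}$. Nor have we shown that an algebraic singularity of $n({\bf k})$ remains in place of the step \cite{VG}, or determined the spin structure factor. These points would be needed to establish a Luttinger liquid with true spin-charge separation.

In conclusion, the optimal projected wavefunction of Gros and Valent\'\i\ is not a Fermi liquid in the thermodynamic limit, at any filling. It has no Fermi step and no charge order. Its long-wavelength charge fluctuations are smaller, by at least one power of $q$, than those of an electron or hole Fermi sea, so its resemblance to spinless fermions is confined to finite lengthscales.

\end{document}
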